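\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal domain theorem for $q$-concave operators]
{A short proof of the optimal domain theorem for $q$-concave and
$(p,q)$-power-concave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Delgado and S\'anchez P\'erez showed that the maximal $q$-concave
extension of a $q$-concave operator $T$, acting from a $\sigma$-order
continuous quasi-Banach function space into a Banach space, is the
integration operator on the $q$-concave core of $L^1(m_T)$. We give a
short proof of this theorem and of its version for
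$(p,q)$-power-concave operators, for all $0<p,q<\infty$. The proof
writes the quasi-norm of the core as a supremum of continuous
functionals which, on simple functions, involve only values of the
vector measure $m_T$. Both the structure of the core and its
optimality follow from this formula.
\end{abstract}

\maketitle


\section{Introduction}

Let $T\colon X(\mu)\to E$ be a continuous linear operator into a Banach
space, whose domain is a $\sigma$-order continuous quasi-Banach
function space containing a strictly positive function. The values
$m_T(A)=T(\chi_A)$ form a vector measure, and integration against it
extends $T$ to $L^1(m_T)$. Every continuous extension of $T$ to a space
of the same kind factors through this one. The result goes back to
Curbera and Ricker \cite{curbera-ricker}, and their hypotheses were
relaxed in \cite{okada-ricker-sanchezperez},
\cite{calabuig-delgado-sanchezperez} and \cite{DS-power}.

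If the extensions are required to keep some further property of $T$, a
largest one may fail to exist, as happens for compactness \cite{okada}.
Delgado and S\'anchez P\'erez proved that it does exist for
$q$-concavity, and that its domain is the $q$-concave core $qL^1(m_T)$
\cite[Corollary 4.6]{DS}. This is the case $p=1$ of
\cite[Theorem 4.4]{DS}, which identifies
$\frac qpL^1(m_T)\cap qL^p(m_T)$ as the optimal domain of a
$(p,q)$-power-concave operator; see also \cite{DS-journal}. The proof
in \cite{DS} has three stages. The first constructs the core: the
quasi-triangle inequality and completeness are obtained by splitting
and exhausting the measure space, and $\sigma$-order continuity comes
from a general result on $q$-concave spaces. The second characterizes
$(p,q)$-power-concavity through a chain of five equivalent conditions,
using the extension theorem for $p$-th power factorable operators from
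\cite{DS-power} and a lemma on concavity in sums of spaces. The third
applies this characterization to $T$, to $I_{m_T}$ and to a competing
extension, and then identifies the $L^1$-spaces of the three resulting
vector measures by \cite[Lemma 3]{calabuig-delgado-sanchezperez}.

In this paper we derive the theorem, in the same generality, from the
formula
\begin{equation}\label{EQ: intro}
\Vert f\Vert_{qL^1(m)}=\sup\Big\{\Big(\sum_{j=1}^n
\Big\Vert\int_\Omega a_jf\,dm\Big\Vert_E^q\Big)^{\frac1q}:\
n\ge1,\ a_j\text{ simple},\ \sum_{j=1}^n|a_j|^q\le1\Big\}.
\end{equation}
The families $(a_j)$ do not depend on $f$, and each integral is linear
and continuous in $f$. This gives at once the quasi-triangle inequality
and lower semicontinuity, and the latter yields both completeness and
$\sigma$-order continuity (Proposition \ref{PROP: core}). Moreover, for
simple $f$ the integrals are values of any given extension of $T$, so
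optimality reduces to one estimate on simple functions and one monotone
approximation (Theorem \ref{THM: main}). The second and third stages
are thus not needed. We use a single vector measure and no earlier
optimal domain theorem, not even the one for continuous operators. The
only results quoted in the proof are the basic properties of $L^1(m)$
listed in Section \ref{SEC: integration}.

The idea behind \eqref{EQ: intro} is classical. For $q\ge1$ its right
side is the $q$-summing norm of $h\mapsto\int hf\,dm$ on $L^\infty$,
and the link between $q$-concavity and $q$-summing operators on
$C(K)$-spaces is due to Maurey, see
\cite[Theorem 1.d.10]{lindenstrauss-tzafriri}. The closest construction
is the lattice seminorm with which Raynaud and Tradacete
\cite{raynaud-tradacete} obtain, in a maximal form, Reisner's
factorization \cite{reisner} of a $q$-concave operator through an
abstract $q$-concave Banach lattice. Its subadditivity is also proved
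by multiplication, inside a principal ideal. Recent accounts are
\cite{garciasanchez,GLTT}. From \cite{DS} we take the definition of the
core, the observations \eqref{EQ: concave} and \eqref{EQ: power}, and
the idea of passing from integrals to norms through
\eqref{EQ: L1norm}. Our contribution is the direct route from
\eqref{EQ: intro} to the optimal domain theorem.

The last section, which is not needed for that theorem, recovers the
representation of $q$-concave Banach lattices given in \cite{DS} as an
application.


\section{Preliminaries}

This section fixes the terminology and recalls some standard facts. All
functions are real and measurable on a measurable space
$(\Omega,\Sigma)$, and $L^0(\mu)$ is the space of their classes modulo
a measure $\mu\colon\Sigma\to[0,\infty]$. When $\xi\ll\mu$, the map
$[i]\colon L^0(\mu)\to L^0(\xi)$ sends the $\mu$-class of a function to
its $\xi$-class. We denote a function and its classes by the same
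letter.

\subsection{Function spaces}

A \emph{quasi-normed function space} is a linear subspace $V$ of
$L^0(\mu)$ with a quasi-norm such that $f\in V$ and $|g|\le|f|$ imply
$g\in V$ and $\Vert g\Vert_V\le\Vert f\Vert_V$. We write $K_V\ge1$ for
a constant with
$\Vert f+g\Vert_V\le K_V(\Vert f\Vert_V+\Vert g\Vert_V)$. A complete
space of this kind is a \emph{quasi-Banach function space}
(quasi-B.f.s.), and a B.f.s.\ if it is normed. It is
\emph{$\sigma$-order continuous} if $f_n\in V$ and $f_n\downarrow0$
a.e.\ imply $\Vert f_n\Vert_V\to0$. For $0<p<\infty$ put
$V^p=\{f:|f|^p\in V\}$. Powers, intersections and sums are equipped
with
\begin{gather*}
\Vert f\Vert_{V^p}=\Vert\,|f|^p\Vert_V^{1/p},\qquad
\Vert f\Vert_{V\cap W}=\max\{\Vert f\Vert_V,\Vert f\Vert_W\},\\
\Vert f\Vert_{V+W}=\inf\{\Vert g\Vert_V+\Vert h\Vert_W:\
f=g+h,\ g\in V,\ h\in W\}.
\end{gather*}
The next facts are well known. We include proofs because the measures
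here are arbitrary.

\begin{lemma}\label{LEM: standard}
Let $V,W\subset L^0(\mu)$ be quasi-B.f.s.
\begin{itemize}
\item[(a)] If $0\le f_n\uparrow f$ a.e.\ and $(f_n)$ is Cauchy in $V$,
then $f\in V$ and $f_n\to f$ in $V$.
\item[(b)] $V^p$ and $V\cap W$ are quasi-B.f.s., and they are
$\sigma$-order continuous if $V$ and $W$ are.
\item[(c)] If $V\subset W$, then the inclusion is continuous.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $g$ be the limit in $V$. From $(f_n-g)^+\le|f_k-g|$ for
$k\ge n$ we get $f_n\le g$ for all $n$. Hence $0\le f-f_n\le g-f_n$.

(b) As $|f+g|^p\le2^p(|f|^p+|g|^p)$, only completeness needs an
argument. A quasi-normed function space $V$ is complete if and only if,
for some $c>0$, every sequence with $\Vert f_n\Vert_V\le c^n$ satisfies
$\sup_n|f_n|\in V$. For necessity, take $c=1/(2K_V)$ and apply (a) to
the partial sums of $\sum|f_n|$. For sufficiency, extract from a Cauchy
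sequence a subsequence with $\Vert g_{n+1}-g_n\Vert_V\le(c/2)^n$. Then
$|g_{n+1}-g_n|\le2^{-n}u$ for some $u\in V$, so $(g_n)$ has an a.e.\
limit $g$ with $|g-g_n|\le2^{1-n}u$. This criterion passes to powers
(with $c^{1/p}$) and to intersections (with the smaller constant).

(c) Otherwise there are $f_n$ with $\Vert f_n\Vert_V\le c^n$ and
$\Vert f_n\Vert_W\ge n$, although $\sup_n|f_n|\in V\subset W$.
\end{proof}

For $0<q<\infty$, a linear map $T$ from $V$ into a quasi-Banach space
is \emph{$q$-concave} if, for some $C$ and all finite families in $V$,
$$
\Big(\sum_j\Vert Tf_j\Vert^q\Big)^{\frac1q}\le
C\,\Big\Vert\Big(\sum_j|f_j|^q\Big)^{\frac1q}\Big\Vert_V.
$$
The space $V$ is called $q$-concave when its identity map is.

\subsection{Vector measures on $\delta$-rings}\label{SEC: integration}

Let $E$ be a Banach space and let $m\colon\mathcal R\to E$ be countably
additive on a $\delta$-ring of subsets of $\Omega$. Measurability refers
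to the $\sigma$-algebra $\mathcal R^{loc}$ of sets whose intersection
with each member of $\mathcal R$ lies in $\mathcal R$. Such a set is
\emph{$m$-null} if $m$ vanishes on all its subsets in $\mathcal R$.
These are the null sets of a positive measure
\cite[Theorem 3.2]{brooks-dinculeanu}, whose $L^0$-space we denote by
$L^0(m)$. Let $\mathcal S(\mathcal R)$ be the linear span of
$\{\chi_A:A\in\mathcal R\}$.

A function $f$ belongs to $L^1(m)$ if it is integrable for the
variation $|x^*m|$ for every $x^*\in E^*$ and, for each measurable $A$,
there is a vector $\int_Af\,dm\in E$ on which every $x^*$ takes the
value $\int_Af\,dx^*m$. We quote the following from the basic theory
\cite{lewis,masani-niemi,delgado}: with the norm
$$
\Vert f\Vert_{L^1(m)}=\sup_{\Vert x^*\Vert\le1}\int_\Omega|f|\,d|x^*m|,
$$
$L^1(m)$ is a $\sigma$-order continuous B.f.s.\ containing
$\mathcal S(\mathcal R)$, and $I_m(f)=\int_\Omega f\,dm$ is a linear
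map with $I_m(\chi_A)=m(A)$ for $A\in\mathcal R$. Since
$\int|f|\,d|x^*m|=\sup_{|\varphi|\le1}|\int\varphi f\,dx^*m|$, an
exchange of suprema gives
\begin{equation}\label{EQ: L1norm}
\Vert f\Vert_{L^1(m)}=\sup\big\{\Vert I_m(\varphi f)\Vert_E:\
\varphi\text{ measurable},\ |\varphi|\le1\big\}.
\end{equation}
In particular $\Vert I_m\Vert\le1$. Finally, $L^p(m)$ stands for
$L^1(m)^p$.


\section{The $q$-concave core of $L^1(m)$}

Let $V$ be a quasi-B.f.s.\ and $0<q<\infty$. By a
\emph{$q$-decomposition} of $f\in V$ we mean a finite family $(f_j)$
with $\sum_j|f_j|^q=|f|^q$ a.e. Following \cite{DS}, put
$$
\Vert f\Vert_{qV}=\sup\Big\{\Big(\sum_j\Vert f_j\Vert_V^q\Big)^{\frac1q}:\
(f_j)\text{ a $q$-decomposition of }f\Big\}\in[0,\infty]
$$
and $qV=\{f\in V:\Vert f\Vert_{qV}<\infty\}$. The one-term
decomposition shows that $\Vert f\Vert_V\le\Vert f\Vert_{qV}$. Joining
$q$-decompositions of $f_1,\dots,f_n\in V$ produces one of
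$(\sum_j|f_j|^q)^{1/q}$, whence
\begin{equation}\label{EQ: concave}
\sum_j\Vert f_j\Vert_{qV}^q\le
\Big\Vert\Big(\sum_j|f_j|^q\Big)^{\frac1q}\Big\Vert_{qV}^q.
\end{equation}
Also, $(f_j)$ is a $q$-decomposition of $f$ exactly when $(|f_j|^p)$ is
a $\frac qp$-decomposition of $|f|^p$, and
$\Vert f_j\Vert_{V^p}^q=\Vert\,|f_j|^p\Vert_V^{q/p}$. Therefore
\begin{equation}\label{EQ: power}
\Vert f\Vert_{q(V^p)}=\big\Vert\,|f|^p\big\Vert_{\frac qpV}^{1/p}
\qquad(f\in V^p).
\end{equation}

Now take $V=L^1(m)$. Let $\mathcal A_q$ be the set of finite families
$a=(a_j)$ of measurable functions with $\sum_j|a_j|^q\le1$ everywhere,
and define
$$
\rho_a(f)=\Big(\sum_j\Vert I_m(a_jf)\Vert_E^q\Big)^{\frac1q}
\qquad(a\in\mathcal A_q,\ f\in L^1(m)).
$$

\begin{lemma}\label{LEM: formula}
For every $f\in L^1(m)$ we have
$\Vert f\Vert_{qL^1(m)}=\sup_{a\in\mathcal A_q}\rho_a(f)$. The supremum
may be restricted to families of simple functions.
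\end{lemma}

\begin{proof}
If $a\in\mathcal A_q$, the functions $a_jf$ together with
$(1-\sum_j|a_j|^q)^{1/q}f$ form a $q$-decomposition of $f$. As
$\Vert I_m\Vert\le1$, we get $\rho_a(f)\le\Vert f\Vert_{qL^1(m)}$.

Conversely, let $(f_j)$ be a $q$-decomposition of $f$, with
representatives for which the equality holds everywhere, and let
$|\varphi_j|\le1$. The functions $\varphi_jf_j/f$, where $0/0=0$, form
a member of $\mathcal A_q$. Hence
$$
\sum_j\Vert I_m(\varphi_jf_j)\Vert_E^q\le\sup_a\rho_a(f)^q.
$$
By \eqref{EQ: L1norm}, the supremum of the left side over the
$\varphi_j$ is $\sum_j\Vert f_j\Vert_{L^1(m)}^q$. This proves the
formula.

Rounding the values of each $a_j$ towards zero to multiples of $1/k$
gives a simple family in $\mathcal A_q$ and moves $I_m(a_jf)$ by at
most $\Vert f\Vert_{L^1(m)}/k$. This proves the last assertion.
\end{proof}

\begin{proposition}\label{PROP: core}
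The space $qL^1(m)$ is a $q$-concave, $\sigma$-order continuous
quasi-B.f.s., and a B.f.s.\ if $q\ge1$. Moreover,
\begin{equation}\label{EQ: lsc}
f_n\to f\text{ in }L^1(m)\quad\Longrightarrow\quad
\Vert f\Vert_{qL^1(m)}\le\liminf_n\Vert f_n\Vert_{qL^1(m)}.
\end{equation}
\end{proposition}

\begin{proof}
Write $N=\Vert\cdot\Vert_{qL^1(m)}$ and $t=\min\{1,q\}$. Each $\rho_a$
is continuous on $L^1(m)$ and absolutely homogeneous, and $\rho_a^t$ is
subadditive. By Lemma \ref{LEM: formula}, $N$ satisfies
\eqref{EQ: lsc} and is absolutely homogeneous, and $N^t$ is
subadditive. Since $N\ge\Vert\cdot\Vert_{L^1(m)}$, it is a quasi-norm
on $qL^1(m)$, and a norm if $q\ge1$. Inequality \eqref{EQ: concave}
gives $q$-concavity, and also
\begin{equation}\label{EQ: two}
N(g)^q+N\big((|f|^q-|g|^q)^{1/q}\big)^q\le N(f)^q
\qquad(|g|\le|f|,\ f\in L^1(m)).
\end{equation}
In particular $qL^1(m)$ is a quasi-normed function space.

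An $N$-Cauchy sequence $(f_n)$ has a limit $f$ in $L^1(m)$, and
\eqref{EQ: lsc} gives $N(f-f_n)\le\liminf_kN(f_k-f_n)$, which tends to
$0$. So the space is complete.

If $f_n\downarrow0$ a.e.\ in $qL^1(m)$, then
$g_n=(f_1^q-f_n^q)^{1/q}\uparrow f_1$, and so $g_n\to f_1$ in $L^1(m)$.
By \eqref{EQ: two} and \eqref{EQ: lsc},
\[
\limsup_nN(f_n)^q\le N(f_1)^q-\liminf_nN(g_n)^q\le0.\qedhere
\]
\end{proof}

\begin{remark}
Every $q$-concave quasi-B.f.s.\ $W\subset L^1(m)$ lies in $qL^1(m)$,
which justifies the name \emph{$q$-concave core}. Indeed, the inclusion
of $W$ in $L^1(m)$ is continuous by Lemma \ref{LEM: standard}(c), hence
$q$-concave. Applying this to the $q$-decompositions of $f\in W$ gives
$\Vert f\Vert_{qL^1(m)}\le C\Vert f\Vert_W$.
\end{remark}


\section{Optimal domains of $(p,q)$-power-concave and $q$-concave
operators}

Throughout this section $X(\mu)$ is a $\sigma$-order continuous
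quasi-B.f.s.\ with the \emph{$\sigma$-property}: there are sets
$\Omega_n\uparrow\Omega$ with $\chi_{\Omega_n}\in X(\mu)$. Let
$T\colon X(\mu)\to E$ be a continuous linear operator into a Banach
space. The family $\mathcal R=\{A\in\Sigma:\chi_A\in X(\mu)\}$ is a
$\delta$-ring, and $\mathcal R^{loc}=\Sigma$ by the $\sigma$-property.
By $\sigma$-order continuity, $m_T(A)=T(\chi_A)$ is countably additive
on $\mathcal R$.

Let $0<p,q<\infty$. A linear map $S\colon V\to E$ on a quasi-B.f.s.\ is
\emph{$(p,q)$-power-concave} if, for some $C$ and all finite families
in $V$,
\begin{equation}\label{EQ: pq}
\Big(\sum_j\Vert Sf_j\Vert_E^{\frac qp}\Big)^{\frac pq}\le
C\,\Big\Vert\Big(\sum_j|f_j|^{\frac qp}\Big)^{\frac pq}
\Big\Vert_{V^{1/p}+V}.
\end{equation}
The case of one function shows that $S$ is then continuous. We can now
prove \cite[Theorem 4.4]{DS}.

\begin{theorem}\label{THM: main}
Let $T$ be $(p,q)$-power-concave and put
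$D=\frac qpL^1(m_T)\cap qL^p(m_T)$.
\begin{itemize}
\item[(a)] $D$ is a $\sigma$-order continuous quasi-B.f.s., the
operator $I_{m_T}\colon D\to E$ is $(p,q)$-power-concave, and there is
a commutative diagram of continuous maps
$$
\xymatrix{
X(\mu) \ar[rr]^{T} \ar[dr]_{[i]} & & E\\
& D \ar[ur]_{I_{m_T}}}
$$
\item[(b)] Let $Z=Z(\xi)$ be a $\sigma$-order continuous quasi-B.f.s.\
such that $\xi\ll\mu$ and $[i]$ maps $X(\mu)$ into $Z$. If
$S\colon Z\to E$ is $(p,q)$-power-concave and $T=S\circ[i]$, then
$[i]\colon Z\to D$ is well defined and continuous, and
$S=I_{m_T}\circ[i]$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $m=m_T$, $s=q/p$ and $Y=sL^1(m)$. By \eqref{EQ: power} we have
$D=Y\cap Y^p$, with equal quasi-norms. Proposition \ref{PROP: core} and
Lemma \ref{LEM: standard}(b) show that this is a $\sigma$-order
continuous quasi-B.f.s.

(b) For $A\in\mathcal R$ we have $m(A)=S(\chi_A)$. Hence $S=I_m$ on
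$\mathcal S(\mathcal R)$, and $\xi$-null sets are $m$-null, so that
$[i]\colon L^0(\xi)\to L^0(m)$ is defined. Let $C$ be the constant of
$S$ in \eqref{EQ: pq}, and let $W$ be either of the spaces $Z$ and
$Z^{1/p}$. Then $W$ is $\sigma$-order continuous, contains
$\mathcal S(\mathcal R)$, and
$\Vert\cdot\Vert_{Z^{1/p}+Z}\le\Vert\cdot\Vert_W$ on $W$.

If $f\in\mathcal S(\mathcal R)$ and $(a_j)\in\mathcal A_s$ consists of
simple functions, then $a_jf\in\mathcal S(\mathcal R)$, and so
$$
\Big(\sum_j\Vert I_m(a_jf)\Vert_E^s\Big)^{\frac1s}
=\Big(\sum_j\Vert S(a_jf)\Vert_E^s\Big)^{\frac1s}
\le C\,\Big\Vert\Big(\sum_j|a_jf|^s\Big)^{\frac1s}\Big\Vert_W
\le C\Vert f\Vert_W.
$$
By Lemma \ref{LEM: formula}, $f\in Y$ and
\begin{equation}\label{EQ: key}
\Vert f\Vert_Y\le C\Vert f\Vert_W.
\end{equation}

Now let $0\le f\in W$. Multiplying the usual simple approximations of
$f$ by $\chi_{\Omega_n}$, we obtain $f_n\in\mathcal S(\mathcal R)$ with
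$0\le f_n\uparrow f$ pointwise. Then $f_n\to f$ in $W$, so $(f_n)$ is
Cauchy in $Y$ by \eqref{EQ: key}. By Lemma \ref{LEM: standard}(a),
$f\in Y$ and $f_n\to f$ in $Y$, hence in $L^1(m)$. Thus \eqref{EQ: key}
holds for $f$, by \eqref{EQ: lsc}. When $W=Z$ we also get
$$
S(f)=\lim_nS(f_n)=\lim_nI_m(f_n)=I_m(f).
$$
These conclusions extend to arbitrary $f\in W$ by considering $|f|$,
$f^+$ and $f^-$. The choice $W=Z$ shows that $[i]\colon Z\to Y$ is
continuous and that $S=I_m\circ[i]$. The choice $W=Z^{1/p}$, applied to
$|f|^p$ for $f\in Z$, gives $f\in Y^p$ and
$\Vert f\Vert_{Y^p}\le C^{1/p}\Vert f\Vert_Z$. This proves (b).

(a) The diagram is the case $Z=X(\mu)$, $S=T$ of (b). Since
$D=Y\cap Y^p$, both $D$ and $D^{1/p}$ are contractively contained in
$Y$. Therefore $\Vert h\Vert_Y\le K_Y\Vert h\Vert_{D^{1/p}+D}$ for
$h\in D$. Given $f_1,\dots,f_n\in D$, take $h=(\sum_j|f_j|^s)^{1/s}$.
By \eqref{EQ: concave},
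\[
\Big(\sum_j\Vert I_m(f_j)\Vert_E^s\Big)^{\frac1s}
\le\Big(\sum_j\Vert f_j\Vert_Y^s\Big)^{\frac1s}
\le\Vert h\Vert_Y\le K_Y\Vert h\Vert_{D^{1/p}+D}.\qedhere
\]
\end{proof}

As $K_V^{-1}\Vert f\Vert_V\le\Vert f\Vert_{V+V}\le\Vert f\Vert_V$,
condition \eqref{EQ: pq} with $p=1$ is $q$-concavity. In that case
$D=qL^1(m_T)$, and the theorem becomes the main result of \cite{DS}.

\begin{corollary}\label{COR: main}
Let $0<q<\infty$ and let $T$ be $q$-concave. Then
$I_{m_T}\colon qL^1(m_T)\to E$ is a $q$-concave extension of $T$ to a
$\sigma$-order continuous quasi-B.f.s. For any other such extension
$S\colon Z(\xi)\to E$, with $\xi\ll\mu$, the map
$[i]\colon Z(\xi)\to qL^1(m_T)$ is well defined and
$S=I_{m_T}\circ[i]$.
\end{corollary}

By Proposition \ref{PROP: core}, for $q\ge1$ this optimal domain is a
Banach space, even if $X(\mu)$ is not.


\section{Representation of $q$-concave Banach lattices}

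We end with the application to Banach lattices \cite[Theorem 5.4]{DS}.
As in \cite{DS}, it rests on earlier representation theorems, and we
claim no novelty for its deduction. Let $1\le p,q<\infty$. A Banach
lattice is \emph{$p$-convex with constant $M$} if
$\Vert(\sum_j|x_j|^p)^{1/p}\Vert\le M(\sum_j\Vert x_j\Vert^p)^{1/p}$
for all finite families, and $q$-concavity is defined as for function
spaces. Order isometries preserve both inequalities.

We quote two results. First, a $q$-concave Banach lattice is order
continuous, see \cite[Proposition 1.a.8 and the proof of Proposition
1.f.5]{lindenstrauss-tzafriri}. Second, an order continuous Banach
lattice which is $p$-convex with constant $1$ is order isometric to
$L^p(m)$ for a vector measure $m$ on a $\delta$-ring
(\cite[Theorem 5]{delgado-juan} for $p=1$,
\cite[Theorem 10]{calabuig-juan-sanchezperez} for $p>1$). If it has a
weak unit, then $m$ can be taken on a $\sigma$-algebra
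(\cite[Theorem 8]{curbera}, \cite[Proposition 2.4]{FMNSS}).

\begin{theorem}\label{THM: representation}
A Banach lattice $F$ is $q$-concave and $p$-convex with constant $1$ if
and only if it is order isometric to $L^p(m)$, where $m$ is a vector
measure on a $\delta$-ring such that $I_m\colon L^1(m)\to E$ is
$\frac qp$-concave. Such an $m$ can be chosen on a $\sigma$-algebra
exactly when $F$ has a weak unit, and then $I_m\colon L^p(m)\to E$ is
$(p,q)$-power-concave.
\end{theorem}

\begin{proof}
Put $s=q/p$ and let $m$ be any vector measure. If $I_m$ is $s$-concave
with constant $C$, Lemma \ref{LEM: formula} gives
$\Vert f\Vert_{sL^1(m)}\le C\Vert f\Vert_{L^1(m)}$, which says that
$L^1(m)$ is $s$-concave. The converse holds because $I_m$ is bounded.
By \eqref{EQ: power}, $L^1(m)$ is $s$-concave if and only if $L^p(m)$
is $q$-concave. Also, $L^p(m)$ is $p$-convex with constant $1$, by the
triangle inequality in $L^1(m)$. The equivalence now follows from the
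quoted results, as does the choice of a $\sigma$-algebra when $F$ has a
weak unit.

If $m$ is defined on a $\sigma$-algebra, then $\chi_\Omega$ is a weak
unit of $L^p(m)$, and $L^p(m)\subset L^1(m)$ because $|f|\le1+|f|^p$.
The inclusion is continuous, so the norm of $L^p(m)^{1/p}+L^p(m)$ is
equivalent to that of $L^1(m)$. The $s$-concavity of $I_m$ then gives
\eqref{EQ: pq}.
\end{proof}

\begin{remark}
Any $p$-convex Banach lattice has an equivalent lattice norm with
$p$-convexity constant $1$
\cite[Proposition 1.d.8]{lindenstrauss-tzafriri}, so the theorem applies
to all $p$-convex and $q$-concave lattices after renorming. This
renorming occurs in the proof of \cite[Proposition 5.3]{DS} and has to
be read into the isometric statement of \cite[Theorem 5.4]{DS}. For
instance, two-dimensional $\ell^1$ is $2$-convex and $2$-concave, but it
is not order isometric to any $L^2(m)$, since
$\Vert(e_1^2+e_2^2)^{1/2}\Vert_1=2>\sqrt2$. For $p=1$ no renorming is
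needed.
\end{remark}


\end{document}
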